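\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\class}{\mathsf}
\newcommand{\logic}{\mathcal}
\newcommand{\BD}{\logic{BD}}
\newcommand{\CL}{\logic{CL}}
\newcommand{\LP}{\logic{LP}}
\newcommand{\ETL}{\logic{ETL}}
\newcommand{\ECQ}{\logic{ECQ}}
\newcommand{\EDS}{\logic{EDS}}
\newcommand{\LL}{\logic{L}}
\newcommand{\dm}{{-}}
\newcommand{\True}{\mathsf{t}}
\newcommand{\False}{\mathsf{f}}
\newcommand{\sem}[1]{[\![#1]\!]}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The lattice of all super-Belnap logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

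\begin{document}

\begin{abstract}
P\v{r}enosil proved that the finitary explosive extensions of Belnap--Dunn logic correspond to upsets in the homomorphism order on finite graphs. We remove both restrictions on the extensions. For any infinite number $\kappa$ of variables, the lattice of all super-Belnap logics is dually isomorphic to the lattice of classes of marked graphs on Stone spaces which satisfy a single closure condition. The explosive logics correspond to the upsets of a homomorphism order on graphs on Stone spaces. We deduce that there are exactly $2^{2^{\kappa}}$ super-Belnap logics. In fact each finitary explosive logic is the finitary part either of exactly one or of exactly $2^{2^{\kappa}}$ super-Belnap logics, and a chain condition on finite graphs decides which case occurs. We also solve two completeness problems left open by P\v{r}enosil.
\end{abstract}

\maketitle

\section{Introduction}

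This paper is about the lattice of all extensions of $\BD$, the four-valued logic of incomplete and contradictory information due to Dunn~\cite{dunn} and Belnap~\cite{belnap}. Familiar members of this lattice are strong Kleene logic, the Logic of Paradox $\LP$, Exactly True Logic $\ETL$~\cite{pietz}, and classical logic $\CL$. Rivieccio~\cite{rivieccio} named the extensions of $\BD$ \emph{super-Belnap logics} and found an infinite chain of them. Their algebraic theory was developed in~\cite{apr}.

The fullest account so far is that of P\v{r}enosil~\cite{prenosil}. A rule is called explosive if it declares a set of formulas inconsistent. The main theorem of~\cite{prenosil} says that the lattice of \emph{finitary explosive} extensions of $\BD$ is dually isomorphic to the lattice of upsets in the homomorphism order on finite graphs. From it P\v{r}enosil obtained a continuum of finitary super-Belnap logics and an example of a non-finitary one. He also described the finitary extensions of $\ETL$ by classes of finite graphs, and indicated how to treat all finitary super-Belnap logics using triples of two graphs and a number (see also~\cite{thesis}). These descriptions rest on finite models, so they cannot distinguish logics which have the same finite rules. To our knowledge, no description of the non-finitary logics was available, and the continuum was the best lower bound on the number of super-Belnap logics.

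We describe the whole lattice, for any infinite number $\kappa$ of variables. Finite graphs give way to closed graphs on Stone spaces, and homomorphisms give way to closed relations which preserve edges. Some vertices may be marked, which forbids truth value gaps at them. Each marked graph yields a model of $\BD$ (Section~\ref{sec: models}). The lattice of all super-Belnap logics is then dually isomorphic to the lattice of classes of marked graphs closed under one operation, which we call covering (Section~\ref{sec: lattice}, Theorem~\ref{thm: lattice}). The explosive logics correspond exactly to the upsets of the homomorphism order (Section~\ref{sec: explosive}, Theorem~\ref{thm: explosive}). Restricting to finite graphs recovers the main theorem of~\cite{prenosil}.

We then count (Section~\ref{sec: counting}). There are $2^{2^{\kappa}}$ super-Belnap logics, which is the largest number possible. This follows from a dichotomy (Theorem~\ref{thm: dichotomy}): a finitary explosive logic shares its finite rules either with no other super-Belnap logic or with $2^{2^{\kappa}}$ of them. The first case occurs exactly when every descending sequence in the associated upset of finite graphs has a lower bound in that upset. The statement is modelled on Blok's dichotomy for degrees of incompleteness of modal logics~\cite{blok}; compare also the degrees of the finite model property studied in~\cite{bbm}. We do not know whether it extends to logics which are not explosive.

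Lastly, we answer two questions from~\cite{prenosil} (Section~\ref{sec: completeness}). The logic $\EDS_{n}$ of the $n$-explosive disjunctive syllogism is complete with respect to finitely many finite matrices if and only if $n = 1$. The least super-Belnap logic which does not lie below $\ETL_{\omega}$ is the finitary logic determined by the odd cycles together with the matrix of $\LP$.

Several of our tools are borrowed. The passage between theories and spaces is a concrete form of the duality of Cornish and Fowler~\cite{cornish}. The rules which we attach to graphs generalize the rules $(\alpha_{G})$ of~\cite{prenosil}. Multivalued homomorphisms of finite graphs are familiar from the theory of homomorphism complexes~\cite{babson}. Lecomte~\cite{lecomte} constructed antichains of size continuum of closed graphs on the Cantor space under continuous homomorphisms. His graphs have continuous chromatic number three, whereas we need arbitrary weight and arbitrarily large chromatic number. Our antichains are instead built from product colourings~\cite{greenwell}, Kneser graphs~\cite{lovasz}, and rigid relations~\cite{vph}.

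\section{Logical preliminaries}
\label{sec: preliminaries}

We use the terminology of~\cite{prenosil}. Fix an infinite cardinal $\kappa$. Formulas are built from $\kappa$ variables using $\wedge$, $\vee$, $\dm$, $\True$, $\False$. A \emph{logic} is a structural consequence relation, viewed as a set of rules $\Gamma \vdash \varphi$, where $\Gamma$ may be infinite. A rule is \emph{finite} if $\Gamma$ is finite. The \emph{finitary part} of a logic is the logic generated by its finite rules, and a logic is \emph{finitary} if it equals its finitary part. The logic of a class of matrices $\class{K}$ is $\Log \class{K}$. The logic of a finite matrix is finitary.

The logic $\BD$ is determined by the matrix $\mathbb{BD}_{4}$ with the values True, False, Both, Neither, of which True and Both are designated. Its submatrices $\mathbb{K}_{3}$ (without Both), $\mathbb{P}_{3}$ (without Neither), and $\mathbb{B}_{2}$ (without either) determine strong Kleene logic, $\LP$, and $\CL$. We write $\Ext \BD$ for the lattice of all extensions of $\BD$ and $\Ext_{\omega} \BD$ for the finitary ones. An extension is \emph{explosive} if it is axiomatized over $\BD$ by rules of the form $\Gamma \vdash \False$. The explosive extensions form the lattice $\Exp \Ext \BD$. Let
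\[
  \chi_{n} := (p_{1} \wedge \dm p_{1}) \vee \dots \vee (p_{n} \wedge \dm p_{n}).
\]
The logic $\ECQ_{n}$ extends $\BD$ by $\chi_{n} \vdash \False$, and $\ECQ := \ECQ_{1}$. The logic $\ETL$ extends $\BD$ by $p, \dm p \vee q \vdash q$, and $\ETL_{\omega}$ is the join of $\ETL$ with all the logics $\ECQ_{n}$.

A \emph{literal} is a variable or a negated variable. The opposite of a literal $l$ is denoted $\bar{l}$. A \emph{clause} is a finite disjunction of literals, the empty one being $\False$. It is \emph{tautological} if it contains two opposite literals. In $\BD$ each formula is equivalent to a conjunction of clauses~\cite{font}. In particular, there are only finitely many inequivalent formulas in a given finite set of variables.

Let $\Omega$ be the space of all sets of literals with the product topology. We identify $u \in \Omega$ with the valuation on $\mathbb{BD}_{4}$ which designates exactly the literals in~$u$, and we write $u \vDash \varphi$ if this valuation designates $\varphi$. The set $\sem{\varphi} := \{ u \mid u \vDash \varphi \}$ is a clopen upset of $\Omega$ with respect to inclusion, and $\sem{\Gamma} := \bigcap_{\gamma \in \Gamma} \sem{\gamma}$ is a closed upset. Thus $\Gamma \vdash_{\BD} \varphi$ means that $\sem{\Gamma} \subseteq \sem{\varphi}$. For a substitution $\sigma$, let $\sigma^{*}(u) := \{ l \mid u \vDash \sigma(l) \}$. Then $\sigma^{*}(u) \vDash \varphi$ if and only if $u \vDash \sigma(\varphi)$.

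The map $\partial u := \{ l \mid \bar{l} \notin u \}$ is an order-reversing continuous involution of $\Omega$, and
\[
  u \vDash \dm \varphi \iff \partial u \nvDash \varphi.
\]
We call $u$ \emph{complete} if $\partial u \subseteq u$, that is, if $u$ contains $p$ or $\dm p$ for each variable $p$. We call $u$ and $v$ \emph{adjacent}, written $u \sim v$, if $u \subseteq \partial v$, that is, if no literal of $u$ has its opposite in $v$. This relation is closed and symmetric.

\begin{fact} \label{fact: omega}
Let $A$ and $B$ be closed subsets of $\Omega$.
\begin{enumerate}
\item Each member of $A$ includes a minimal member of $A$.
\item If no member of $A$ is included in a member of $B$, then some formula holds at every point of $A$ and at no point of $B$.
\end{enumerate}
\end{fact}

\begin{proof}
The intersection of a non-empty chain lies in the closure of the chain, so (1) follows from Zorn's lemma. For (2), let $b \in B$. The sets $\sem{l}$ with $l \notin b$ cover $A$, so by compactness some clause holds throughout $A$ and fails at $b$. By compactness of $B$, a conjunction of finitely many such clauses fails throughout $B$.
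\end{proof}

\section{Constructing models of $\BD$ from Stone graphs}
\label{sec: models}

A \emph{Stone graph} is a non-empty compact zero-dimensional Hausdorff space with at most $\kappa$ clopen subsets, equipped with a closed symmetric relation $\sim$. Loops are allowed. Examples are the non-empty finite graphs and the non-empty closed subspaces of $\Omega$. We write $K_{n}$ for the complete graph on $\{ 0, \dots, n-1 \}$, $\bullet$ for $K_{1}$, and $X \sqcup Y$ for the disjoint union. In a product of graphs, two vertices are adjacent if they are adjacent in every coordinate. The set of all neighbours of vertices in $A$ is denoted $N(A)$. By compactness it is closed whenever $A$ is.

A \emph{homomorphism} is a map which preserves adjacency. We need a more liberal notion.

\begin{definition}
A \emph{multihomomorphism} $Q\colon X \to Y$ between Stone graphs is a closed set $Q \subseteq X \times Y$ such that each $Q(x) := \{ y \mid (x,y) \in Q \}$ is non-empty, and $x \sim x'$ implies $y \sim y'$ for all $y \in Q(x)$ and $y' \in Q(x')$. We write $X \to Y$, and say that $Y$ lies \emph{above} $X$, if such a $Q$ exists.
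\end{definition}

Continuous homomorphisms are multihomomorphisms. By compactness, multihomomorphisms compose, and $\{ x \mid Q(x) \subseteq O \}$ is open whenever $O$ is open. Choosing a point in each $Q(x)$ gives a homomorphism, which need not be continuous. For finite $X$, therefore, $X \to Y$ has its usual meaning.

Call a vertex \emph{solitary} if it has no neighbour other than possibly itself.

\begin{definition}
A \emph{marked graph} is a Stone graph $X$ with a closed set $T$ of \emph{marked} vertices such that
\begin{enumerate}
\item[(M1)] the solitary vertices of $T$ are dense in $T$,
\item[(M2)] if $x \sim t \sim y$ and $t \in T$, then $x \sim y$,
\item[(M3)] distinct vertices of $T$ are not adjacent.
\end{enumerate}
\end{definition}

In a finite graph these conditions say only that the marked vertices are solitary. We regard a Stone graph as a marked graph with $T = \emptyset$. Multihomomorphisms between marked graphs ignore the marks.

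For a marked graph $X$, let $X^{+}$ be the set of pairs $(U,V)$ of clopen sets such that there is no edge between $U$ and $V$, and $T \subseteq U \cup V$. It is a De Morgan algebra under
\[
  (U,V) \wedge (U',V') := (U \cap U', V \cup V'), \qquad \dm (U,V) := (V,U), \qquad \True := (X, \emptyset).
\]
We make it a matrix by designating the pairs with $U = X$.

A \emph{valuation} on $X$ is a continuous homomorphism $f\colon X \to \Omega$ such that $f(t)$ is complete for each $t \in T$. Valuations on $X$ correspond bijectively to valuations on the matrix $X^{+}$, with $\varphi$ receiving the value $(f^{-1}\sem{\varphi}, f^{-1}\sem{\dm \varphi})$. So $\Gamma \vdash \varphi$ fails in $X^{+}$ if and only if some valuation maps $X$ into $\sem{\Gamma}$ but not into $\sem{\varphi}$. In this case we say that $X$ \emph{refutes} the rule. Clearly $X$ refutes no rule of $\BD$. We call $X$ a \emph{graph model} of $\LL$ if it refutes no rule of $\LL$, and we write $\Gr \LL$ for the class of graph models of $\LL$. For a class $\class{K}$ of marked graphs, $\Log \class{K}$ is the logic of the associated matrices.

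An unmarked vertex yields $\mathbb{BD}_{4}$, or $\mathbb{K}_{3}$ if it has a loop. A marked vertex yields $\mathbb{P}_{3}$, or $\mathbb{B}_{2}$ if it has a loop. Disjoint unions yield products of matrices. If $G$ is a finite unmarked graph in which each vertex has a neighbour, then $G^{+}$ is isomorphic to the matrix $\boldsymbol{\mu}_{+}(G)$ of~\cite{prenosil}.

\begin{lemma} \label{lemma: separation}
Let $A$ and $B$ be closed subsets of a marked graph $X$ with no edge between them. Then there is $(U,V) \in X^{+}$ with $A \subseteq U$ and $B \subseteq V$. Given a vertex $x$, consider the further conditions
\[
  x \in U \implies x \in A, \qquad\qquad x \in V \implies x \in B.
\]
If $x$ is unmarked, both can be met. If $x$ is marked and solitary, whichever one we choose can be met.
\end{lemma}

\begin{proof}
By (M2), the closed sets $T \cap N(A)$ and $T \cap N(B)$ are disjoint. Split $T$ into disjoint closed sets $T_{A} \supseteq T \cap N(A)$ and $T_{B} \supseteq T \cap N(B)$. If $x$ is marked, solitary, and not in $A$, then $x \notin N(A)$, so we can arrange that $x \in T_{B}$. We do so if the first condition was chosen, and we proceed symmetrically for the second.

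By (M3) and the choice of the splitting, there is no edge between the closed sets $A' := A \cup T_{A}$ and $B' := B \cup T_{B}$. Choose a clopen $U \supseteq A'$ which is disjoint from $N(B')$ and omits $x$ if $x \notin A'$. Then choose a clopen $V \supseteq B'$ which is disjoint from $N(U)$ and omits $x$ if $x \notin B'$.
\end{proof}

\begin{fact} \label{fact: finite target}
If $X \to F$ and $F$ is finite, then there is a continuous homomorphism from $X$ to $F$.
\end{fact}

\begin{proof}
Let $Q\colon X \to F$ and $A_{i} := \{ x \mid i \in Q(x) \}$. For each ordered pair of non-adjacent vertices $i, j$ of $F$, possibly equal, apply Lemma~\ref{lemma: separation} to $A_{i}$ and $A_{j}$ to obtain $(U_{ij}, V_{ij})$. The clopen sets $A'_{i} := \bigcap_{j \not\sim i} (U_{ij} \cap V_{ji})$ cover $X$, and no edge joins $A'_{i}$ to $A'_{j}$ if $i \not\sim j$. Send $x$ to the first $i$ with $x \in A'_{i}$.
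\end{proof}

The next lemma shows that the marks affect only tautological conclusions.

\begin{lemma} \label{lemma: lifting}
Let $\varphi$ be a clause. A marked graph $X$ refutes $\Gamma \vdash \varphi$ if and only if there are a multihomomorphism $Q\colon X \to \sem{\Gamma}$ and a vertex $x$ such that $Q(x) \cap \sem{\varphi} = \emptyset$, where $x$ is unmarked if $\varphi$ is tautological.
\end{lemma}

\begin{proof}
A refuting valuation is such a multihomomorphism, because complete sets satisfy all tautological clauses.

Conversely, let $Q$ and $x$ be given. The condition $Q(x) \cap \sem{\varphi} = \emptyset$ is open in $x$, so by (M1) we may assume that $x$ is unmarked or solitary. For each variable $p$ let
\[
  A_{p} := \{ y \mid Q(y) \cap \sem{p} \neq \emptyset \}, \qquad B_{p} := \{ y \mid Q(y) \cap \sem{\dm p} \neq \emptyset \}.
\]
These sets are closed and no edge joins them. If $p$ is a literal of $\varphi$, then $x \notin A_{p}$. If $\dm p$ is a literal of $\varphi$, then $x \notin B_{p}$. For marked $x$ at most one of these cases occurs. Lemma~\ref{lemma: separation} therefore gives $(U_{p}, V_{p}) \in X^{+}$ with $A_{p} \subseteq U_{p}$ and $B_{p} \subseteq V_{p}$, such that $x \notin U_{p}$ in the first case and $x \notin V_{p}$ in the second. Let $f$ be the valuation which assigns $(U_{p}, V_{p})$ to each $p$. Then $f(y)$ includes each member of $Q(y)$, so $f(y) \in \sem{\Gamma}$. On the other hand, $f(x)$ contains no literal of $\varphi$.
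\end{proof}

\begin{theorem} \label{thm: completeness}
Each super-Belnap logic $\LL$ satisfies $\LL = \Log \Gr \LL$.
\end{theorem}

\begin{proof}
Suppose that $\Gamma \nvdash_{\LL} \varphi$. We must refute this rule in a graph model of $\LL$, and we may assume that $\Gamma$ is closed under consequence in $\LL$. Let $M$ be the set of minimal members of $\sem{\Gamma}$. Since $\sem{\Gamma} \nsubseteq \sem{\varphi}$, some member of $M$ fails $\varphi$. Let $X$ be the closure of $M$ in $\Omega$, and let $T$ be the closure of the set of complete members of $M$.

Each $t \in T$ is complete, so $u \sim t$ implies $u \subseteq \partial t \subseteq t$. This gives (M3). It also shows that the complete members of $M$ are solitary in $X$, which gives (M1). If $u \sim t \sim v$, then $u \subseteq t \subseteq \partial v$, which gives (M2). Thus $X$ is a marked graph, and the inclusion $X \subseteq \Omega$ is a valuation which refutes $\Gamma \vdash \varphi$.

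To see that $X \in \Gr \LL$, suppose that a valuation $f$ on $X$ refutes $\Delta \vdash \psi$. By continuity there is $m \in M$ with $f(m) \nvDash \psi$. Fix a variable $p$, and let $U := f^{-1}\sem{p}$ and $V := f^{-1}\sem{\dm p}$. Let $A$ be $U$, with the point $\partial m$ added if $m \notin V$. Let $B$ be $\partial[V]$, with the point $m$ added if $m \notin U$. We claim that no member of $A$ is included in a member of $B$. There are four cases.
\begin{itemize}
\item An inclusion $u \subseteq \partial v$ with $u \in U$ and $v \in V$ would be an edge between $U$ and $V$.
\item An inclusion $u \subseteq m$ with $u \in U$ and $m \notin U$ contradicts the minimality of $m$.
\item An inclusion $\partial m \subseteq \partial v$ with $v \in V$ and $m \notin V$ gives $v \subseteq m$, which again contradicts minimality.
\item An inclusion $\partial m \subseteq m$ makes $m$ marked. Then $f(m)$ is complete and $m \in U \cup V$, so the two added points are not both present.
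\end{itemize}
By Fact~\ref{fact: omega} there is a formula $\sigma(p)$ which holds throughout $A$ and nowhere in $B$.

This defines a substitution $\sigma$ with $\sigma^{*}(u) \supseteq f(u)$ for all $u \in X$ and $\sigma^{*}(m) = f(m)$. Hence $\sigma[\Delta]$ holds throughout $M$, and so throughout $\sem{\Gamma}$. It follows that $\sigma[\Delta] \subseteq \Gamma$. But $m \nvDash \sigma(\psi)$, so $\sigma(\psi) \notin \Gamma$. Since $\Gamma$ is closed under consequence in $\LL$, we conclude that $\Delta \nvdash_{\LL} \psi$.
\end{proof}

\section{A graph-theoretic description of $\Ext \BD$}
\label{sec: lattice}

It remains to determine which classes of marked graphs have the form $\Gr \LL$.

\begin{definition}
Let $X$ and $Y$ be marked graphs and let $O \subseteq Y$ be a non-empty open set. We say that $X$ \emph{reaches} $O$ if there are a multihomomorphism $Q\colon X \to Y$ and a vertex $x$ with $Q(x) \subseteq O$, where $x$ is unmarked if $O$ contains no marked vertex. A class $\class{K}$ \emph{covers} $Y$ if each non-empty open subset of $Y$ is reached by some member of $\class{K}$.
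\end{definition}

When all the graphs involved are finite, $\class{K}$ covers $Y$ if and only if some finite disjoint union of members of $\class{K}$ has a homomorphism onto $Y$ under which each unmarked vertex has an unmarked preimage.

\begin{lemma} \label{lemma: characteristic}
For each marked graph $Y$ there are a set of formulas $\Gamma_{Y}$ and clauses $\varphi_{O}$, indexed by the non-empty open sets $O \subseteq Y$, such that
\begin{enumerate}
\item $Y \to \sem{\Gamma_{Y}}$ and $\sem{\Gamma_{Y}} \to Y$,
\item $Y$ refutes each rule $\Gamma_{Y} \vdash \varphi_{O}$,
\item each marked graph which refutes $\Gamma_{Y} \vdash \varphi_{O}$ reaches $O$.
\end{enumerate}
If $Y$ is finite, then $\Gamma_{Y}$ may be taken to be finite.
\end{lemma}

\begin{proof}
Since $|Y^{+}| \leq \kappa$, we can choose distinct variables $p_{a}$ for $a \in Y^{+}$. Let $e$ be the valuation on $Y$ which assigns $a$ to $p_{a}$ and $\True$ to all other variables. Let $e_{0}(y)$ be the set of literals of $e(y)$ in the variables $p_{a}$. Define $\Gamma_{Y}$ as the set of formulas in the variables $p_{a}$ which hold at each $e(y)$. If $Y$ is finite, there are finitely many such formulas up to equivalence.

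The map $e$ shows that $Y \to \sem{\Gamma_{Y}}$. For $u \in \sem{\Gamma_{Y}}$ let
\[
  R(u) := \{ y \in Y \mid e_{0}(y) \subseteq u \}.
\]
The relation $R$ is closed. If $R(u)$ were empty, then each $e_{0}(y)$ would contain a literal outside $u$, and by compactness finitely many of these literals would form a clause in $\Gamma_{Y}$ which fails at $u$. If $y \not\sim y'$, then Lemma~\ref{lemma: separation} gives $a \in Y^{+}$ with $p_{a} \in e_{0}(y)$ and $\dm p_{a} \in e_{0}(y')$. So $y \in R(u)$ and $y' \in R(u')$ imply $u \not\sim u'$. Hence $R\colon \sem{\Gamma_{Y}} \to Y$ is a multihomomorphism, which proves (1).

Now consider $O$. If it contains no marked vertex, pick any $y \in O$. Otherwise use (M1) to pick a solitary marked $y \in O$. Lemma~\ref{lemma: separation}, applied to $Y \setminus O$ and $\emptyset$, gives $a = (U,V)$ with $Y \setminus O \subseteq U$ and $y \notin U$, and in the first case also $y \notin V$. Let $\varphi_{O}$ be $p_{a} \vee \dm p_{a}$ in the first case and $p_{a}$ in the second. Then $e(y) \nvDash \varphi_{O}$, which proves (2).

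For (3), let $f$ be a valuation which maps $X$ into $\sem{\Gamma_{Y}}$, with $f(x) \nvDash \varphi_{O}$. Then $p_{a} \notin f(x)$, so $R(f(x))$ is disjoint from $U$ and hence included in $O$. In the first case $f(x)$ is not complete, so $x$ is unmarked. Thus $R \circ f$ shows that $X$ reaches $O$.
\end{proof}

\begin{proposition} \label{prop: covering}
A marked graph $Y$ is a model of $\Log \class{K}$ if and only if $\class{K}$ covers $Y$.
\end{proposition}

\begin{proof}
If $Y$ is a model of $\Log \class{K}$, then each rule $\Gamma_{Y} \vdash \varphi_{O}$ is refuted by some member of $\class{K}$, and this member reaches $O$.

Conversely, suppose that $\class{K}$ covers $Y$ and that a valuation $f$ on $Y$ refutes $\Gamma \vdash \varphi$. We must show that some member of $\class{K}$ refutes this rule, and we may assume that $\varphi$ is a clause. The set $O := \{ y \mid f(y) \nvDash \varphi \}$ is open and non-empty. If $\varphi$ is tautological, it contains no marked vertex. Some $X \in \class{K}$ reaches $O$, say by means of $Q$ and $x$. Now apply Lemma~\ref{lemma: lifting} to $f \circ Q$ and $x$.
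\end{proof}

Call a class of marked graphs \emph{closed} if it contains each marked graph which it covers.

\begin{theorem} \label{thm: lattice}
The lattice $\Ext \BD$ of all super-Belnap logics is dually isomorphic to the lattice of closed classes of marked graphs, via the mutually inverse maps $\LL \mapsto \Gr \LL$ and $\class{K} \mapsto \Log \class{K}$.
\end{theorem}

\begin{proof}
Both maps reverse inclusions. Theorem~\ref{thm: completeness} gives $\Log \Gr \LL = \LL$. By Proposition~\ref{prop: covering}, $\Gr \Log \class{K}$ is the class of marked graphs covered by $\class{K}$. So each $\Gr \LL$ is closed, and $\Gr \Log \class{K} = \class{K}$ whenever $\class{K}$ is closed.
\end{proof}

We now locate the finitary logics in this picture.

\begin{lemma} \label{lemma: finite models}
Suppose that $\Gamma \vdash \varphi$ fails in a super-Belnap logic $\LL$ and involves at most $k$ variables. Then it is refuted by a graph model of $\LL$ with at most $4^{k}$ vertices. The same conclusion holds for any rule which fails in a $k$-element matrix model of $\LL$.
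\end{lemma}

\begin{proof}
Take $X \in \Gr \LL$ and a valuation $f$ on $X$ which refutes the rule. Let $f_{0}(x)$ be the set of literals of $f(x)$ in the variables of the rule. Let $F \subseteq \Omega$ be the graph of all minimal members of $f_{0}[X]$. Mark those vertices of $F$ which contain $p$ or $\dm p$ for each variable $p$ of the rule. A neighbour of such a vertex is included in it, so the marked vertices are solitary.

The assignment $Q(x) := \{ u \in F \mid u \subseteq f(x) \}$ is a multihomomorphism. If $f_{0}(x) = u \in F$, then $Q(x) = \{ u \}$, and $x$ is unmarked if $u$ is. So $X$ covers $F$, whence $F \in \Gr \LL$. Adding all the remaining variables to each $u \in F$ gives a valuation on $F$ which refutes the rule.

For the last claim, take a refuting valuation on the matrix and identify the variables which receive the same value. This yields a substitution instance of the rule which has at most $k$ variables and fails in $\LL$. A graph which refutes this instance also refutes the rule.
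\end{proof}

\begin{corollary} \label{cor: finitary}
Two super-Belnap logics have the same finitary part if and only if they have the same finite graph models. The lattice $\Ext_{\omega} \BD$ is dually isomorphic to the lattice of classes of finite marked graphs which contain each finite marked graph that they cover.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma: finite models}, the finite graph models of $\LL$ determine its finite rules. By Lemma~\ref{lemma: characteristic} and Theorem~\ref{thm: lattice}, a finite $Y$ is a model of $\LL$ if and only if none of the finite rules $\Gamma_{Y} \vdash \varphi_{O}$ holds in $\LL$. This proves the first claim. By Proposition~\ref{prop: covering}, the classes in the second claim are exactly the classes of finite graph models of super-Belnap logics.
\end{proof}

This corollary is a simplified form of the description by triples indicated in~\cite[Section~11]{prenosil}. One of the two graphs in those triples has been replaced by vertices without neighbours.

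\section{Explosive extensions and the homomorphism order}
\label{sec: explosive}

The relation $\to$ is a preorder on Stone graphs. We call the associated partial order the \emph{homomorphism order}. It contains the usual homomorphism order on non-empty finite graphs. An \emph{upset} will mean a class of Stone graphs which is closed upward under $\to$.

Applied to the empty clause, Lemma~\ref{lemma: lifting} says that
\begin{equation} \label{eq: explosive}
  X \text{ refutes } \Gamma \vdash \False \iff X \to \sem{\Gamma}.
\end{equation}
In particular, whether a marked graph is a model of an explosive logic does not depend on its marks.

\begin{theorem} \label{thm: explosive}
The lattice $\Exp \Ext \BD$ of all explosive extensions of $\BD$ is dually isomorphic to the lattice of upsets in the homomorphism order on Stone graphs. A logic corresponds to the class of its unmarked graph models, and an upset $\class{V}$ corresponds to the extension of $\BD$ by the rules $\Gamma_{Y} \vdash \False$ for $Y \notin \class{V}$.

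An explosive logic is finitary if and only if each Stone graph outside its upset lies below a finite graph outside its upset.
\end{theorem}

\begin{proof}
By \eqref{eq: explosive}, the unmarked models of an explosive logic form an upset and determine all its graph models. By Theorem~\ref{thm: completeness} the map is therefore a dual order embedding. By \eqref{eq: explosive} and Lemma~\ref{lemma: characteristic}(1), $X$ refutes $\Gamma_{Y} \vdash \False$ if and only if $X \to Y$. So the unmarked models of the logic attached to $\class{V}$ are the graphs which lie below no $Y \notin \class{V}$. These are exactly the members of $\class{V}$.

Suppose that $\LL$ is explosive and finitary and that $X$ is not a model of $\LL$. Then $X \to \sem{\Gamma}$ for some finite $\Gamma$ with $\Gamma \vdash_{\LL} \False$. Deleting all literals whose variables do not occur in $\Gamma$ maps $\sem{\Gamma}$ onto a finite subgraph $F$ of itself. Thus $X \to F$, and $F$ is not a model of $\LL$. Conversely, if the stated condition holds, then $\LL$ has the same models as the extension of $\BD$ by the finite rules $\Gamma_{F} \vdash \False$, where $F$ ranges over the finite graphs which are not models of $\LL$. So $\LL$ is finitary.
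\end{proof}

Thus a finitary explosive logic is given by an arbitrary upset $\class{U}$ of finite graphs, and its unmarked models are the Stone graphs $X$ such that every finite graph above $X$ belongs to $\class{U}$. This recovers the main theorem of~\cite{prenosil}.

\section{The number of super-Belnap logics}
\label{sec: counting}

To produce many logics with the same finite models, we need a large antichain of Stone graphs which have large chromatic number although their finite subgraphs are bipartite. We use three results from graph theory. The first two are due to Greenwell and Lov\'{a}sz~\cite{greenwell} and to Lov\'{a}sz~\cite{lovasz}.

\begin{theorem} \label{thm: dictator}
For $n \geq 3$ and finite $k \geq 1$, each homomorphism $K_{n}^{k} \to K_{n}$ is a projection followed by a permutation.
\end{theorem}

\begin{theorem} \label{thm: kneser}
For $k, r \geq 1$, the graph whose vertices are the $k$-element subsets of a $(2k+r)$-element set, with disjoint subsets adjacent, has chromatic number $r+2$.
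\end{theorem}

The third is a standard consequence of the work of Hedrl\'{\i}n, Pultr, and Vop\v{e}nka. It concerns graphs without a topology, which we call \emph{abstract}.

\begin{theorem} \label{thm: rigid}
There are $2^{\kappa}$ loopless abstract graphs of cardinality $\kappa$ with no homomorphism between distinct ones.
\end{theorem}

Indeed, by~\cite{vph} there is a binary relation $E$ on $\kappa$ which is preserved only by the identity map. Let $A$ range over $2^{\kappa}$ pairwise incomparable subsets of $\kappa$. There are no homomorphisms between the structures $(\kappa, E, A)$. The standard full embedding of such structures into loopless graphs, which preserves infinite cardinalities, now yields the theorem (see~\cite{hedrlin,pultr}).

We may assume that each of these graphs contains a triangle. Each has an edge, so it suffices to add to each a new vertex adjacent to all the old ones. This creates no homomorphisms. For suppose that $h$ is a homomorphism between the enlarged versions of $G$ and $H$, with new vertices $a$ and $b$. Restricting $h$ to $G$ and replacing the value $b$ by $h(a)$ then gives a homomorphism from $G$ to $H$. We fix such a family $(G_{i})_{i < 2^{\kappa}}$ of graphs containing triangles.

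For $r \geq 1$, let $W_{r}$ be the Stone graph on $\{0,1\}^{\omega}$ in which two sequences are adjacent if they agree in at most $r$ coordinates. Finite versions of this graph, and their relation to Theorem~\ref{thm: kneser}, were used by K\v{r}\'{\i}\v{z}~\cite{kriz}.

\begin{lemma} \label{lemma: w}
The graph $W_{r}$ has no closed walk of odd length. Each of its vertices has a neighbour, and each of its connected components is dense. It is not a union of $r$ closed sets without edges, that is, $W_{r} \not\to K_{r}$.
\end{lemma}

\begin{proof}
The two ends of a walk of odd length differ in all but finitely many coordinates. Two sequences which differ in one coordinate have a common neighbour, namely the complement of either. So each component is closed under finite changes, and hence dense.

If $W_{r} \to K_{r}$, then Fact~\ref{fact: finite target} gives a continuous $r$-colouring of $W_{r}$. It depends only on the first $2k+r$ coordinates for some $k \geq 1$. The characteristic functions of two disjoint $k$-element sets of these coordinates agree in exactly $r$ places, so they extend to adjacent sequences and receive different colours. This contradicts Theorem~\ref{thm: kneser}.
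\end{proof}

Let $n \geq 3$, and let $G$ be a loopless abstract graph on a non-empty set $I$ of cardinality at most $\kappa$. The \emph{support} of $x \in K_{n}^{I}$ is $\{ i \mid x_{i} \neq 0 \}$. We define the Stone graph $Y_{n}(G)$ by adding to the power $K_{n}^{I}$ a topologically isolated vertex $\infty$, adjacent exactly to those $x$ whose support is independent in $G$. The set of such $x$ is closed.

For the next two results, fix $n \geq 3$ and let $r := (n^{3}+1)^{n}$ and $W := W_{r}$. The argument for the lemma adapts that of~\cite{greenwell} for unique colourings of products.

\begin{lemma} \label{lemma: stiff}
Let $F$ be $K_{n}$ or $Y_{n}(K_{3})$. For each multihomomorphism $Q\colon K_{n} \times W \to F$ there is a homomorphism $c\colon K_{n} \to F$ with $Q(a,w) = \{ c(a) \}$ for all $a$ and $w$. In the second case $c$ does not take the value $\infty$.
\end{lemma}

\begin{proof}
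In $Y_{n}(K_{3})$ each neighbour of $\infty$ has at least two zeros among its three coordinates. Two such vertices are never adjacent, so $\infty$ lies in no triangle. It follows that in both cases the $n$-cliques of $F$ lie in a power of $K_{n}$, and that any $n-1$ pairwise adjacent vertices have at most one common neighbour.

For an arbitrary map $c\colon K_{n} \to F$, let
\[
  S_{c} := \{ w \in W \mid c(a) \in Q(a,w) \text{ for all } a \}.
\]
These closed sets cover $W$, and there are at most $r$ of them. If $w \in S_{c}$ is adjacent to $w' \in S_{c'}$, then $c(a) \sim c'(b)$ for all $a \neq b$. By Lemma~\ref{lemma: w} some $S_{c}$ contains an edge, and this $c$ is a homomorphism.

Suppose that $w \in S_{c}$ is adjacent to $w' \in S_{c'}$. For each $b$, both $c(b)$ and $c'(b)$ are common neighbours of the $n-1$ vertices $c(a)$ with $a \neq b$. Hence $c' = c$. The closed set $S_{c}$ thus includes a connected component, so $S_{c} = W$. Since every vertex has a neighbour, all the other sets $S_{c'}$ are empty. This proves the claim.
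\end{proof}

\begin{proposition} \label{prop: antichain}
Let $G$ and $H$ be loopless abstract graphs on non-empty sets $I$ and $J$ of cardinality at most $\kappa$, where $H$ contains a triangle. If $Y_{n}(G) \times W \to Y_{n}(H)$, then there is a homomorphism from $H$ to $G$.
\end{proposition}

\begin{proof}
Let $Q$ be a multihomomorphism from $Y_{n}(G) \times W$ to $Y_{n}(H)$. Each $x \in K_{n}^{I}$ lies in an $n$-clique, obtained by adding constants to $x$ modulo $n$. Restrict $Q$ to the product of this clique with $W$.

Restriction of coordinates to a triangle of $H$ gives a continuous homomorphism $Y_{n}(H) \to Y_{n}(K_{3})$ which fixes $\infty$. Composing with it and applying Lemma~\ref{lemma: stiff}, we see that $Q(x,w) \subseteq K_{n}^{J}$ for all $w$. Composing with each projection $K_{n}^{J} \to K_{n}$ and applying the lemma again, we see that $Q(x,w)$ is a singleton $\{ h(x) \}$ which does not depend on $w$. The map $h\colon K_{n}^{I} \to K_{n}^{J}$ has a closed graph, so it is continuous. It is a homomorphism because $W$ has an edge.

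Each coordinate of $h$ depends on finitely many coordinates of $x$, and so induces a homomorphism from a finite power of $K_{n}$ to $K_{n}$. By Theorem~\ref{thm: dictator} there are a map $g\colon J \to I$ and permutations $\pi_{j}$ such that
\[
  h(x)_{j} = \pi_{j}(x_{g(j)}) \quad \text{for all } j \in J.
\]

Pick $w \in W$ and $z \in Q(\infty, w)$. Since $w$ has a neighbour, $z \sim h(x)$ for each $x$ with independent support. As $x$ ranges over the vertices with at most one non-zero coordinate, $h(x)_{j}$ takes all $n$ values. So $z \notin K_{n}^{J}$, that is, $z = \infty$. Therefore $h(x)$ has independent support whenever $x$ has.

Let $j$ and $j'$ be adjacent in $H$, and suppose that $g(j)$ and $g(j')$, which may be equal, are not adjacent in $G$. Since $n \geq 3$, there is $a$ with $\pi_{j}(a) \neq 0$ and $\pi_{j'}(a) \neq 0$. Let $x$ have the value $a$ at $g(j)$ and $g(j')$, and the value $0$ elsewhere. Its support is independent, but the support of $h(x)$ contains both $j$ and $j'$. This contradiction shows that $g$ is a homomorphism.
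\end{proof}

We can now prove the dichotomy. A sequence of graphs $(F_{k})_{k < \omega}$ is \emph{descending} if $F_{k+1} \to F_{k}$ for all $k$.

\begin{theorem} \label{thm: dichotomy}
Let $\LL$ be a finitary explosive extension of $\BD$, and let $\class{U}$ be the class of its finite unmarked graph models.
\begin{enumerate}
\item If each descending sequence in $\class{U}$ has a lower bound in $\class{U}$, then $\LL$ is complete with respect to a class of finite matrices, and it is the only super-Belnap logic whose finitary part is $\LL$.
\item Otherwise $\LL$ is not complete with respect to any class of finite matrices, and exactly $2^{2^{\kappa}}$ super-Belnap logics have the finitary part $\LL$. These include an interval of $\Exp \Ext \BD$ isomorphic to the power set of $2^{\kappa}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $X \in \Gr \LL$. Enumerate the finite graphs above $X$, up to isomorphism, as $H_{0}, H_{1}, \dots$. The products $H_{0} \times \dots \times H_{k}$ lie above $X$, so they form a descending sequence in $\class{U}$. Let $F \in \class{U}$ be a lower bound of this sequence.

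Each finite clopen partition of $X$ gives a quotient graph, in which two blocks are adjacent if some edge joins them. This quotient lies above $X$, hence above $F$. So the maps $F \to X$ which induce a homomorphism into the quotient form a non-empty closed subset of the compact space $X^{F}$. Refining the partition shrinks this subset, so some map belongs to all these subsets. Since adjacency in $X$ is closed, this map is a homomorphism. Thus
\begin{equation} \label{eq: above}
  \text{each graph model of $\LL$ lies above a member of $\class{U}$.}
\end{equation}
Now $F \sqcup \bullet$ belongs to $\class{U}$, and it covers $X$ because the vertex $\bullet$ may be sent anywhere. By Theorem~\ref{thm: lattice}, $\LL = \Log \class{U}$. If $\LL'$ has the finitary part $\LL$, then $\class{U} \subseteq \Gr \LL'$ by Corollary~\ref{cor: finitary}. So $\LL \subseteq \LL' \subseteq \Log \class{U} = \LL$.

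(2) Let $(F_{k})$ be a descending sequence in $\class{U}$ with no lower bound in $\class{U}$, and let $X := \prod_{k} F_{k}$. No member of $\class{U}$ lies below $X$. Each $F_{k}$ has an edge, since otherwise it would be a lower bound. Some $F_{k}$ has no loop, since otherwise $F_{0}$ would be a lower bound. So $X$ has an edge, and $X \to K_{n}$ for some $n \geq 3$.

Suppose that $X \to F$ with $F$ finite. By Fact~\ref{fact: finite target} there is a homomorphism from $X$ to $F$ which depends only on the coordinates up to some $k$. Each edge of $F_{0} \times \dots \times F_{k}$ lifts to an edge of $X$, so $F_{k} \to F_{0} \times \dots \times F_{k} \to F$ and $F \in \class{U}$. By Theorem~\ref{thm: explosive}, $X$ is a model of $\LL$. It is not covered by the finite graph models of $\LL$, so $\LL$ is not complete with respect to them. By Lemma~\ref{lemma: finite models}, $\LL$ is not complete with respect to any class of finite matrices.

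Let $W$ be as above for this $n$, and for $i < 2^{\kappa}$ let
\[
  X_{i} := X \sqcup (Y_{n}(G_{i}) \times W).
\]
Each $X_{i}$ lies above $X$, so it is a model of $\LL$. Consider a homomorphism from a finite graph $F$ to $X_{i}$. The components of $F$ which it sends to the second summand map to $W$, so they are bipartite and map to an edge of $X$. Hence $F \to X$. It follows that no member of $\class{U}$ lies below $X_{i}$.

The graphs $X_{i}$ form an antichain. Indeed, $X \to K_{n} \to Y_{n}(G_{j})$ gives $X_{j} \to Y_{n}(G_{j})$. So $X_{i} \to X_{j}$ implies $Y_{n}(G_{i}) \times W \to Y_{n}(G_{j})$, and then $i = j$ by Proposition~\ref{prop: antichain}.

Let $\class{B}$ be the upset of all Stone graphs which lie above a member of $\class{U}$ or strictly above some $X_{i}$. No $X_{i}$ belongs to $\class{B}$. For $J \subseteq 2^{\kappa}$, add to $\class{B}$ the graphs equivalent to some $X_{i}$ with $i \in J$. The resulting classes $\class{B}_{J}$ are distinct upsets, and they are all the upsets between $\class{B}_{\emptyset}$ and $\class{B}_{2^{\kappa}}$. Each includes $\class{U}$ and consists of models of $\LL$, so its finite members are exactly those of $\class{U}$. By Theorem~\ref{thm: explosive} and Corollary~\ref{cor: finitary}, the corresponding logics form the required interval.

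Finally, there are only $2^{\kappa}$ rules, hence at most $2^{2^{\kappa}}$ logics.
\end{proof}

Both cases occur. The maps $i \mapsto \{ p_{i+1}, \dm p_{i+1} \}$ and $u \mapsto \min \{ i \mid p_{i+1}, \dm p_{i+1} \in u \}$ show that $K_{n}$ and $\sem{\chi_{n}}$ are equivalent in the homomorphism order. So the models of $\ECQ_{n}$ are the graphs $X$ with $X \not\to K_{n}$. For $n = 1$ these have the least member $K_{2}$, and case (1) applies. For $n \geq 2$, Lemma~\ref{lemma: w} shows that $W_{n}$ is a model which lies above no finite model. Hence \eqref{eq: above} fails and case (2) applies. This strengthens the result of~\cite{prenosil} that these logics are not complete with respect to any \emph{finite} set of finite matrices. It also gives the count.

\begin{corollary} \label{cor: cardinality}
The lattices $\Exp \Ext \BD$ and $\Ext \BD$ have cardinality $2^{2^{\kappa}}$. For each $n \geq 2$, exactly $2^{2^{\kappa}}$ super-Belnap logics have the same finite rules as $\ECQ_{n}$.
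\end{corollary}

By~\cite[Section~6]{prenosil}, $\CL$ is the largest non-trivial super-Belnap logic, and the non-trivial proper extensions of $\BD$ fall into three disjoint intervals. All three have the maximal size.

\begin{corollary}
Each of the intervals $[\LP \cap \ECQ, \LP]$, $[\ECQ, \LP \vee \ECQ]$, and $[\ETL, \CL]$ contains $2^{2^{\kappa}}$ logics.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop: antichain} the graphs $Z_{i} := Y_{3}(G_{i})$ form an antichain. Let $\circ$ be a marked vertex without a loop, so that $\Log \{ \circ \} = \LP$. For non-empty $J \subseteq 2^{\kappa}$ consider the three classes
\[
  \{ Z_{i} \mid i \in J \} \cup \{ \circ \}, \qquad \{ Z_{i} \sqcup \bullet \mid i \in J \}, \qquad \{ Z_{i} \mid i \in J \}.
\]
Each of them covers $Z_{j}$ if and only if $j \in J$. So in each case distinct sets $J$ give distinct logics.

A graph with an edge is a model of $\ECQ$, so the first logic lies in the first interval and the second logic extends $\ECQ$. The second class covers the disjoint union of a marked loop and $\circ$. The matrix of this graph is $\mathbb{B}_{2} \times \mathbb{P}_{3}$, which determines $\LP \vee \ECQ$~\cite{pynko}. So the second logic lies in the second interval. Finally, each vertex of $Z_{i}$ has a neighbour. A valuation which makes $p$ hold everywhere thus makes $\dm p$ hold nowhere, so the third logic extends $\ETL$.
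\end{proof}

The proof of Theorem~\ref{thm: dichotomy}(2) uses the fact that the models of an explosive logic form an upset. We leave open whether every finitary super-Belnap logic is the finitary part of either one or $2^{2^{\kappa}}$ logics.

\section{Two completeness problems}
\label{sec: completeness}

The logic $\EDS_{n}$ extends $\BD$ by the rule $\chi_{n} \vee q, \dm q \vee r \vdash r$. It is asked in~\cite[Section~9]{prenosil} whether these logics are complete with respect to a finite set of finite matrices. The following fact is essentially the description of their models given there in terms of weak colourings. We count the empty graph as $n$-colourable.

\begin{fact} \label{fact: eds}
A finite marked graph is a model of $\EDS_{n}$ if and only if no vertex has an $n$-colourable neighbourhood.
\end{fact}

\begin{proof}
By Lemma~\ref{lemma: lifting} we may ignore the marks. If $f$ refutes the rule at $x$, then $\dm q \in f(x)$. So each neighbour of $x$ fails $q$ and satisfies $\chi_{n}$, and $\sem{\chi_{n}} \to K_{n}$ gives the colouring. Conversely, let $c$ be a colouring of the neighbourhood of $x$ by $1, \dots, n$. Then $x$ has no loop. Send $x$ to $\{ q, \dm q \}$, each neighbour $y$ of $x$ to $\{ p_{c(y)}, \dm p_{c(y)}, r \}$, and all other vertices to $\{ q, r \}$. This homomorphism refutes the rule.
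\end{proof}

\begin{theorem}
The logic $\EDS_{1}$ is complete with respect to the $18$-element matrix $K_{3}^{+}$. For $n \geq 2$, the logic $\EDS_{n}$ is not complete with respect to any finite set of finite matrices.
\end{theorem}

\begin{proof}
A neighbourhood fails to be $1$-colourable exactly when it contains an edge or a loop, that is, when the vertex lies in the image of a homomorphism from $K_{3}$. So the finite graph models of $\EDS_{1}$ are the finite marked graphs covered by $K_{3}$. The finitary logics $\EDS_{1}$ and $\Log K_{3}^{+}$ therefore coincide by Proposition~\ref{prop: covering} and Corollary~\ref{cor: finitary}.

Let $n \geq 2$, and suppose that $\EDS_{n}$ is complete with respect to matrices with at most $k$ elements. By Lemma~\ref{lemma: finite models} it is complete with respect to its graph models with at most $4^{k}$ vertices, so these cover all its graph models. By a theorem of Erd\H{o}s~\cite{erdos}, there is a finite loopless graph $E$ which is not $n$-colourable and has no cycle of length at most $4^{k}$. Form $Y$ by adding two non-adjacent vertices $a$ and $b$, each adjacent to all of $E$, with a loop at $b$. The neighbourhood of $a$ is $E$, and every other neighbourhood contains $b$. So $Y$ is a model of $\EDS_{n}$.

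Hence there are a model $X$ with at most $4^{k}$ vertices, a homomorphism $h\colon X \to Y$, and a vertex $x$ with $h(x) = a$. The image of the neighbourhood of $x$ induces a forest in $E$. So this neighbourhood is $2$-colourable, contrary to Fact~\ref{fact: eds}.
\end{proof}

The second problem concerns the extension $\logic{S}$ of $\BD$ by the rule
\[
  (p \wedge \dm p) \vee q \vee \dm q, \; (q \wedge \dm q) \vee p \vee \dm p \; \vdash \; p \vee \dm p.
\]
It is shown in~\cite[Section~6]{prenosil} that $\logic{S}$ is the least super-Belnap logic which does not lie below $\ETL_{\omega}$. Finding a completeness theorem for it is left open there. Let $C_{k}$ denote the cycle of length $k$.

\begin{theorem}
The logic $\logic{S}$ is the finitary part of $\Log \{ \mathbb{P}_{3}, C_{3}^{+}, C_{5}^{+}, C_{7}^{+}, \dots \}$.
\end{theorem}

\begin{proof}
We claim that a finite marked graph refutes the rule if and only if some unmarked vertex lies in a bipartite component.

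Let $f$ be a valuation which satisfies the premises. Let $A$ be the set of vertices where $p \vee \dm p$ fails, and let $B$ be the set of vertices where $q \vee \dm q$ fails. By the second premise, $q \wedge \dm q$ holds on $A$. Hence $A \cap B = \emptyset$ and $N(A) \subseteq B$. Likewise the first premise gives $N(B) \subseteq A$. So each vertex of $A$ lies in a bipartite component, and it is unmarked because its value is not complete. Conversely, suppose that an unmarked vertex lies in a bipartite component. Send its side of the component to $\{ q, \dm q \}$, the other side to $\{ p, \dm p \}$, and all remaining vertices to $\{ p, q \}$. By Lemma~\ref{lemma: lifting} the graph refutes the rule.

The finite graph models of $\logic{S}$ are thus the finite marked graphs in which each unmarked vertex lies on a closed walk of odd length. These are exactly the finite marked graphs covered by $\{ \circ, C_{3}, C_{5}, \dots \}$, since $\circ$ reaches every marked vertex and no unmarked one. Proposition~\ref{prop: covering} and Corollary~\ref{cor: finitary} complete the proof.
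\end{proof}

\end{document}
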